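\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prevI}{Earlier results on inhomogeneous approximation}
\newtheorem*{prevM}{Earlier results on multiplicative approximation}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of Yu's theorem on fibred multiplicative Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Yu proved an Erd\H{o}s--Vaaler type criterion for the set
\[
\{x\in[0,1]:\|qx-\gamma\|\|q\beta-\gamma'\|<\psi(q)\text{ infinitely often}\}
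\]
to have full Lebesgue measure. It applies when $(\gamma,\beta)$ is a Diophantine pair and $\psi(q)=O((q\log q(\log\log q)^2)^{-1})$, with no monotonicity assumption.

We give a short proof whose only outside inputs are Dirichlet's approximation theorem, the divisor bound and Chebyshev's inequality. The proof also removes the factor $(\log\log q)^2$, and it needs $\gamma$ and $\beta$ to be Diophantine only separately.
\end{abstract}

\section{Introduction}
\subsection{Background}
Let $\beta,\gamma,\gamma'$ be real numbers and let $\psi:\mathbb{N}\to[0,\infty)$ be an approximation function. This paper concerns the Lebesgue measure of
\[
W(\psi,\beta,\gamma,\gamma')=\{x\in[0,1]:\|qx-\gamma\|\|q\beta-\gamma'\|<\psi(q)\text{ infinitely often}\}.
\]
Dividing by $\|q\beta-\gamma'\|$ leads to a set of the form
\[
W(\psi',\gamma)=\{x\in[0,1]:\|qx-\gamma\|<\psi'(q)\text{ infinitely often}\},
\]
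where $\psi'$ is far from monotonic.

\begin{prevI}\leavevmode
\begin{itemize}
\item Sz\"usz \cite{Szusz}: $|W(\psi',\gamma)|=1$ for every $\gamma$ if $\psi'$ is non-increasing and $\sum\psi'(q)=\infty$.
\item Yu \cite{Yu2}: For irrational non-Liouville $\gamma$, monotonicity can be replaced by the bound $\psi'(q)=O(q^{-1}(\log\log q)^{-2})$. This is an analogue of the homogeneous theorems of Erd\H{o}s \cite{Erdos} and Vaaler \cite{Vaaler}.
\item OpenAI \cite{OAI} (announced in a recent preprint): $|W(\psi',\gamma)|=1$ for every $\gamma$ if $\sum\psi'(q)\phi(q)/q=\infty$, where $\phi$ is Euler's function. The case $\gamma=0$ is due to Koukoulopoulos and Maynard \cite{KM}.
\end{itemize}
\end{prevI}

\begin{prevM}\leavevmode
\begin{itemize}
\item Gallagher \cite{Gallagher}: If $\psi$ is non-increasing and $\sum\psi(q)\log q=\infty$, then $|W(\psi,\beta,0,0)|=1$ for almost every $\beta$.
\item Beresnevich--Haynes--Velani \cite{BHV}, Chow \cite{Chow}, Chow--Technau \cite{CT}: These papers successively extend Gallagher's theorem to non-zero shifts and to a prescribed irrational non-Liouville $\beta$.
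\item Tan--Zhou \cite{TZ}: If $\psi\leq 1/2$ and $\sum\psi(q)\log(1/\psi(q))=\infty$, then $|W(\psi,\beta,\gamma,\gamma')|=1$ for all $\gamma,\gamma'$ and almost every $\beta$. The case $\gamma=\gamma'=0$ is due to Hauke-Treuer and Ram\'irez \cite{HR}.
\end{itemize}
\end{prevM}

The main theorem of \cite{Yu} treats a prescribed $\beta$ and a non-monotonic $\psi$ together. A pair $(\gamma,\beta)$ is called Diophantine if, for some $c,\rho>0$, every non-zero $(n_1,n_2)\in\mathbb{Z}^2$ satisfies $\|n_1\gamma+n_2\beta\|\geq c\max\{|n_1|,|n_2|\}^{-\rho}$.

\begin{theorem*}[Yu, {\cite[Theorem 1.5]{Yu}}]
Suppose that $\psi(q)=O((q\log q(\log\log q)^2)^{-1})$, that $(\gamma,\beta)$ is a Diophantine pair and that $\gamma'\in\mathbb{R}$. If $\omega>0$ is sufficiently small in terms of $\gamma,\beta$ and
\begin{equation}\label{Div}
\sum_{q:\ \|q\beta-\gamma'\|\geq q^{-\omega}}\frac{\psi(q)}{\|q\beta-\gamma'\|}=\infty,
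\end{equation}
then $|W(\psi,\beta,\gamma,\gamma')|=1$.
\end{theorem*}

The recent results above do not apply directly here. Those of \cite{HR,TZ} say nothing about a given $\beta$. That of \cite{OAI} needs the weight $\phi(q)/q$, which is absent from (\ref{Div}) and may tend to zero on the support of $\psi$. The only earlier proof that we know is the original one, which rests on discrepancy estimates for rotations of the two-dimensional torus.

\subsection{Results in this paper}
Our purpose is to prove Yu's theorem simply. The argument uses weaker hypotheses, so we state the results under those.

\subsubsection{Diophantine parameters}
\begin{defn}
Let $\rho\geq1$. A real number $\alpha$ has type $\rho$ up to height $Q$ if $\|n\alpha\|\geq(2n)^{-\rho}$ for all integers $1\leq n\leq Q$. It has type $\rho$ if this holds for all $n\geq 1$.
\end{defn}

An irrational non-Liouville number has type $\rho$ for all large $\rho$, since $2^{-\rho}$ absorbs the usual constant. In particular, the two members of a Diophantine pair have a common type. The next result therefore contains Yu's theorem.

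\begin{theorem}\label{MAIN}
Suppose that $\psi(q)=O((q\log q)^{-1})$, that $\gamma$ and $\beta$ both have type $\rho$, and that $\gamma'\in\mathbb{R}$. If (\ref{Div}) holds with $0<\omega\leq1/(9\rho)$, then $|W(\psi,\beta,\gamma,\gamma')|=1$.
\end{theorem}

\begin{remark}
Yu suggested in \cite[Remark 1.6]{Yu} that the power of $\log\log q$ might be lowered to $0$, and Theorem \ref{MAIN} confirms this. As there is no joint condition, one may take $\gamma=\beta=\sqrt2$ or $(\gamma,\beta)=(\pi,e)$.
\end{remark}

The monotonic result \cite[Theorem 1.8]{Yu}, a special case of the fibre theorem in \cite{CT}, now becomes a corollary.

\begin{corollary}\label{MONO}
Suppose that $\psi$ is non-increasing with $\sum\psi(q)\log q=\infty$, and that $\gamma,\beta$ are irrational and non-Liouville. Then $|W(\psi,\beta,\gamma,\gamma')|=1$ for every $\gamma'\in\mathbb{R}$.
\end{corollary}

\subsubsection{General parameters}
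The same proof allows the type to grow slowly with the height.

\begin{theorem}\label{MAIN2}
Let $C\geq1$ and put
\[
\rho(q)=C\bigl(\log\log\log\max\{q,2^{16}\}\bigr)^{1/2},\qquad \omega(q)=\frac1{9\rho(q)}.
\]
Suppose that $\psi(q)=O((q\log q)^{-1})$, that $\gamma$ and $\beta$ have type $\rho(Q)$ up to height $Q$ for every $Q$, and that $\gamma'\in\mathbb{R}$. If (\ref{Div}) holds with $\omega(q)$ in place of $\omega$, then $|W(\psi,\beta,\gamma,\gamma')|=1$.
\end{theorem}

This contains Yu's second main theorem \cite[Theorem 1.10]{Yu}. That result assumes a stronger bound on $\psi$, and that the exponent of the pair $(\gamma,\beta)$ up to height $Q$ is $O((\log\log\log Q)^{1/2})$, which gives our hypothesis for a suitable $C$. We do not consider the monotonic variant \cite[Theorem 1.11]{Yu}.

\section{Notation}
\begin{itemize}
\item $\|x\|$ is the distance from $x$ to $\mathbb{Z}$, and $\log$ is taken to base $2$.
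\item $|A|$ and $\chi_A$ are the Lebesgue measure and the indicator function of a set $A$.
\item $\tau(q)$ is the number of divisors of $q$, and $f_s(q)=\sum_{d|q}d^{-s}$.
\item $A_q=\{x\in[0,1]:\|qx-\gamma\|<\psi'(q)\}$, for a given $\gamma$ and $\psi':\mathbb{N}\to[0,1/2]$. Thus $|A_q|=2\psi'(q)$.
\item $X\ll Y$ means that $X$ is at most an \emph{absolute} constant times $Y$. Constants in $O(\cdot)$ may depend on the fixed parameters.
\end{itemize}

\section{Preliminaries}
We use two textbook facts \cite[Theorems 36 and 317]{HW}. Dirichlet's theorem says that for real $\alpha$ and $N\geq1$ there are coprime integers $h,k$ with $1\leq k\leq N$ and $|k\alpha-h|\leq1/N$. The divisor bound says that
\begin{equation}\label{tau}
\max_{q\leq Q}\tau(q)\leq Q^{O(1/\log\log Q)}\qquad(Q\to\infty).
\end{equation}
For Theorem \ref{MAIN}, the weaker bound $Q^{o(1)}$ is enough.

The following counting arguments are classical; see \cite{BHV} for finer estimates of this kind.

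\begin{lemma}\label{count}
Let $Q,d$ be positive integers and let $0<\delta\leq1$.
\begin{enumerate}
\item[(1)] If $\gamma$ has type $\rho$ up to height $Q$, then
\[
\#\{1\leq n\leq Q:\|n\gamma\|\leq\delta\}\leq4\delta^{1/\rho}Q.
\]
\item[(2)] If $\beta$ has type $\rho$ up to height $Q$ and $d^2/\delta\leq Q^{1/\rho}$, then for every real $\gamma'$,
\[
\#\{1\leq q\leq Q:\ d|q,\ \|q\beta-\gamma'\|\leq\delta\}\leq16\delta Q/d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjoin $0$ to the set. If two of its elements differ by $m\geq 1$, then $(2m)^{-\rho}\leq\|m\gamma\|\leq2\delta$. So all gaps are at least $\delta^{-1/\rho}/4$.

(2) Take $h,k$ from Dirichlet's theorem with $\alpha=d\beta$ and $N=Q/d$. Then $dk\leq Q$ and $(2dk)^{-\rho}\leq\|dk\beta\|\leq d/Q$, so $2k\geq Q^{1/\rho}/d^2\geq1/\delta$. If $q=dn$ is counted, then $|q\beta-nh/k|\leq1/k$, and hence $\|nh/k-\gamma'\|\leq\delta+1/k$. This confines $n$ to at most $2k\delta+3\leq8k\delta$ classes modulo $k$. Each class has at most $2N/k$ members in $[1,N]$.
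\end{proof}

The next lemma is a variant of the usual overlap estimate; compare \cite[Lemma 4.1]{Yu2}, where the quantity $\|(a-b)\gamma\|$ plays the same role.

\begin{lemma}\label{overlap}
Let $\gamma$ be irrational and $1\leq r<q$. Write $q=ga$ and $r=gb$, where $g=\gcd(q,r)$. Then
\begin{align}
|A_q\cap A_r|&\leq|A_q||A_r|+\frac{|A_q|}{a},\label{O1}\\
|A_q\cap A_r|&\leq\frac{2|A_q||A_r|}{\|(a-b)\gamma\|}.\label{O2}
\end{align}
\end{lemma}

\begin{proof}
Put $\xi=(a-b)\gamma$, $u=a\psi'(r)$ and $v=b\psi'(q)$. The map $x\mapsto gx$ preserves measure on $\mathbb{R}/\mathbb{Z}$, so we must measure the set where $\|ax-\gamma\|<\psi'(q)$ and $\|bx-\gamma\|<\psi'(r)$. The solutions of the first inequality are $x=(j+\gamma+t)/a$ with $0\leq j<a$ and $|t|<\psi'(q)$. For these, $bx-\gamma=(bj-\xi+bt)/a$. Since $bj$ runs once through the classes modulo $a$,
\[
|A_q\cap A_r|=\frac1a\int_{-\psi'(q)}^{\psi'(q)}\#\{n\in\mathbb{Z}:|n-\xi+bt|<u\}\,dt.
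\]
The integrand is at most $2u+1$, which gives (\ref{O1}).

Each $n$ contributes at most $2\min\{u,v\}/b$ to the integral, and it contributes nothing unless $|n-\xi|<u+v$. There are at most $2(u+v)/\|\xi\|$ such $n$, because the $i$-th integer on either side of $\xi$ is at distance at least $i\|\xi\|$ from $\xi$. As $(u+v)\min\{u,v\}\leq2uv$, we get $|A_q\cap A_r|\leq 8uv/(ab\|\xi\|)$, which is (\ref{O2}).
\end{proof}

\section{Outline of the proofs}
The general plan is taken from \cite{Yu}. One passes to a truncated function $\psi'$, groups the intersections $A_q\cap A_r$ by $g=\gcd(q,r)$, controls the resulting divisor sum by a moment estimate, and applies the second moment method. Overlap estimates that exploit a non-Liouville shift also appear in \cite{Yu2} and in the work of Hauke \cite{Hauke}.

The difference lies in the treatment of a fixed $g$. By (\ref{O2}), an intersection can be troublesome only if one of the three numbers
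\[
r/q,\qquad\|(a-b)\gamma\|,\qquad\|r\beta-\gamma'\|
\]
is small. Yu estimates their joint distribution. This involves a double dyadic decomposition, two-dimensional discrepancy, and two cases according to which of $A_q,A_r$ has the shorter intervals.

We use a single threshold $\delta=(g\log q)^{-1/4}$ and a union bound. Lemma \ref{count} shows that each of the three numbers is rarely below $\delta$. We apply (\ref{O1}) to those rare $r$ and (\ref{O2}) to all the others. This saves only a small power of $g$, but it saves the same power of $\log q$. One moment of fixed order turns that saving into the factor $(\log q)^{-2}$, which is summable over dyadic blocks. The variance is then at most a constant times the mean, and full measure follows at once.

\section{Bounding intersections}
In this section and the next we assume the hypotheses of Theorem \ref{MAIN} or of Theorem \ref{MAIN2}. In the first case we may take $\omega=1/(9\rho)$, as enlarging $\omega$ only adds terms to (\ref{Div}), and we regard $\rho$ and $\omega$ as constant functions.

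Multiplying $\psi$ by a small constant and deleting two values, we may assume that $\psi(1)=\psi(2)=0$ and $\psi(q)\leq1/(q\log q)$ for $q\geq3$. Define
\[
\ell(q)=\max\{\|q\beta-\gamma'\|,q^{-\omega(q)}\},\qquad\psi'(q)=\frac{\psi(q)}{\ell(q)}.
\]
Then $\psi'\leq1/2$ and $\limsup A_q\subset W(\psi,\beta,\gamma,\gamma')$, and (\ref{Div}) gives $\sum|A_q|=\infty$. Since $q^{\omega(q)}$ is increasing,
\begin{equation}\label{floor}
Q^{-\omega(Q)}\leq\ell(q)\leq 1\qquad\text{for all }q\leq Q.
\end{equation}
For $q\geq 3$ put
\[
F(q)=\sum_{g|q}(g\log q)^{-1/(4\rho(q))}.
\]

\begin{lemma}\label{key}
For every $q\geq3$,
\[
\sum_{1\leq r<q}\bigl(|A_q\cap A_r|-|A_q||A_r|\bigr)\leq29|A_q|F(q).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(q)$ and $\omega=\omega(q)$. Fix $g|q$, and put $a=q/g$ and $\delta=(g\log q)^{-1/4}\leq 1$. It suffices to show that the integers $r=gb<q$ with $\gcd(q,r)=g$ contribute at most $29\delta^{1/\rho}|A_q|$. Call such an $r$ exceptional if
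\[
b<\delta a\qquad\text{or}\qquad\|(a-b)\gamma\|<\delta\qquad\text{or}\qquad\ell(r)<\delta.
\]
The first inequality has at most $\delta a$ solutions. The second has at most $4\delta^{1/\rho}a$, by Lemma \ref{count}(1). If the third has any solution, then $\delta>q^{-\omega}$ by (\ref{floor}), and so
\[
g^2/\delta\leq\delta^{-9}\leq q^{9\omega}=q^{1/\rho}.
\]
It then has at most $16\delta a$ solutions, by Lemma \ref{count}(2). Hence there are at most $21\delta^{1/\rho}a$ exceptional $r$. By (\ref{O1}), they contribute at most $21\delta^{1/\rho}|A_q|$.

If $r$ is not exceptional, then $r\geq\delta q\geq q^{1/2}$ and $\ell(r)\geq\delta$, so $|A_r|\leq4/(\delta^2q\log q)$. Now (\ref{O2}) gives
\[
|A_q\cap A_r|\leq\frac{8|A_q|}{\delta^3q\log q}=\frac{8\delta|A_q|}{a}.
\]
There are fewer than $a$ such $r$, so they contribute at most $8\delta^{1/\rho}|A_q|$.
\end{proof}

\section{Proofs of Theorems \ref{MAIN}, \ref{MAIN2}}

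\begin{proof}[Proof of Theorem \ref{MAIN}]
Put $K=8\rho$, so that
\begin{equation}\label{FK}
F(q)\leq1+F(q)^K\leq1+\frac{f_{2/K}(q)^K}{(\log q)^2}.
\end{equation}

\medskip\noindent\textbf{Step 1: Averaging the divisor sum.}
We first remove the $K$-th power, by showing that
\begin{equation}\label{power}
f_{2/K}(q)^K\leq C_Kf_{1/K}(q),\qquad\text{where }C_K=\prod_{p<(2K)^K}(1-p^{-2/K})^{-K}.
\end{equation}
Both $f_{2/K}^K$ and $f_{1/K}$ are multiplicative. At a power of a prime $p$, the first is at most $(1-y^2)^{-K}$ and the second is at least $1+y$, where $y=p^{-1/K}$. If $p\geq(2K)^K$, then $Ky^2\leq y/2$, and Bernoulli's inequality gives $(1-y^2)^{-K}\leq(1-y/2)^{-1}\leq1+y$. The smaller primes are accounted for by $C_K$. This proves (\ref{power}).

Now let $Q\geq 4$ be a power of $2$, and let $d\leq Q^{4\omega}$. By (\ref{floor}), each $q\leq Q$ satisfies $\delta/2<\ell(q)\leq\delta$ for one of the $\ll\log Q$ numbers $\delta=2^{-i}\in[Q^{-\omega},1]$. For each of these, $d^2/\delta\leq Q^{1/\rho}$, so Lemma \ref{count}(2) gives
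\begin{equation}\label{AP}
\sum_{\substack{Q/2<q\leq Q\\ d|q}}|A_q|\ll\frac1{Q\log Q}\sum_\delta\frac1\delta\cdot\frac{\delta Q}{d}\ll\frac1d.
\end{equation}
When $Q$ is large, the divisors $d>Q^{4\omega}$ of an integer $q\leq Q$ contribute to $f_{1/K}(q)$ at most
\begin{equation}\label{large}
\tau(q)Q^{-4\omega/K}\leq1,
\end{equation}
by (\ref{tau}). This is no more than the contribution of $d=1$. So (\ref{power}) and (\ref{AP}) yield
\begin{equation}\label{block}
\sum_{Q/2<q\leq Q}|A_q|\frac{f_{2/K}(q)^K}{(\log q)^2}\ll\frac{C_K}{(\log Q)^2}\sum_{d\geq1}d^{-1-1/K}\ll\frac{KC_K}{(\log Q)^2}.
\end{equation}
The right side is summable over the powers of $2$. By (\ref{FK}), we conclude that for all $N$,
\begin{equation}\label{mean}
\sum_{3\leq q\leq N}|A_q|F(q)\leq M_N+O(1),\qquad\text{where }M_N=\sum_{q\leq N}|A_q|.
\end{equation}

\medskip\noindent\textbf{Step 2: The variance.}
The function $Z_N=\sum_{q\leq N}\chi_{A_q}$ has mean $M_N$, and $M_N\to\infty$. By Lemma \ref{key} and (\ref{mean}),
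\[
\int_0^1(Z_N-M_N)^2\,dx\leq M_N+2\sum_{r<q\leq N}\bigl(|A_q\cap A_r|-|A_q||A_r|\bigr)\leq59M_N+O(1).
\]
Chebyshev's inequality gives $|\{Z_N\leq M_N/2\}|=O(1/M_N)\to0$. Hence, for each $T$, the points lying in at most $T$ of the sets $A_q$ form a null set. Thus $|\limsup A_q|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN2}]
On each dyadic block $Q/2<q\leq Q$, apply Step 1 with $\rho=\rho(Q)$, $\omega=\omega(Q)$ and $K=8\rho(Q)$. Inequality (\ref{FK}) holds because $\rho(q)\leq\rho(Q)$. The size of $Q$ was used only in (\ref{large}). That inequality still follows from (\ref{tau}) for large $Q$, since $4\omega/K=1/(18\rho^2)$ and $\rho^2=o(\log\log Q)$. So (\ref{block}) holds for large $Q$, with an absolute implied constant.

As $1-p^{-2/K}\geq1-2^{-2/K}\geq1/K$, we have $KC_K\leq K^{1+K(2K)^K}$. Therefore
\[
\log\log(KC_K)\ll K\log K=o(\log\log\log Q),
\]
and $KC_K\leq(\log Q)^{1/2}$ for large $Q$. The right side of (\ref{block}) is again summable over the powers of $2$. This gives (\ref{mean}), and Step 2 applies unchanged.
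\end{proof}

\section{Monotonic approximation functions, proof of Corollary \ref{MONO}}

\begin{proof}[Proof of Corollary \ref{MONO}]
By monotonicity, $\sum_jj2^j\psi(2^j)=\infty$. Replacing $\psi(q)$ by $\min\{\psi(q),1/(q\log q)\}$ for $q\geq2$ preserves both monotonicity and this divergence. Let $\rho$ be a common type of $\gamma$ and $\beta$, and let $\omega=1/(9\rho)$. By Theorem \ref{MAIN}, it is enough to verify (\ref{Div}).

Let $Q$ be a large power of $2$. As in the proof of Lemma \ref{count}(2) with $d=1$, there is a reduced fraction $h/k$ with $Q^{1/\rho}/2\leq k\leq Q$ and $|q\beta-qh/k|\leq2/k$ for all $q\leq2Q$. Consider the integers $m$ with $2kQ^{-\omega}\leq m\leq k/4$, all of which are at least $4$. For each of them, the condition
\[
qh/k-\gamma'\in[m/k,(m+1)/k)\pmod 1
\]
defines a class of $q$ modulo $k$, and these classes are distinct. The class has at least $Q/(2k)$ members in $(Q,2Q]$, and they satisfy
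\[
q^{-\omega}\leq\frac m{2k}\leq\|q\beta-\gamma'\|\leq\frac{2m}k.
\]
So for large $Q$ the block $(Q,2Q]$ contributes at least
\[
\psi(2Q)\sum_m\frac Q{4m}\geq\frac{\omega}{8}\,\psi(2Q)\,Q\log Q
\]
to the series in (\ref{Div}). Summing over $Q$ shows that the series diverges.
\end{proof}

\end{document}
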